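\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Dimension-Free Trotter and Zeno product formulas\\ via survival estimates in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trotter-Kato formula, quantum Zeno dynamics, convexity, arcsine law}
\subjclass[2020]{47D08, 35J10, 60G51, 81Q10.}

\begin{abstract}
Let $V:\mathbb{R}^n \rightarrow [0,\infty]$ have convex sublevel sets and let $H$ be the form sum $-\Delta+V$. Then, for all $t>0$ and with an absolute constant $C$,
$$ \big\| (e^{t\Delta/N}e^{-tV/N})^N - e^{-tH} \big\| \leq C N^{-1/2}.$$
The rate is optimal, and $\Delta$ may be replaced by the generator of any symmetric L\'evy process. In real time, we show that the Zeno product $(1_\Omega e^{it\Delta/N})^N$ of an arbitrary convex domain $\Omega$ converges on regular states to the Dirichlet evolution at the rate $N^{-1/4}(\log N)^{3/2}$, again with an absolute constant. The exponent $1/4$ is optimal. Both proofs rely on comparison with a supporting half-space.
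\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Introduction.} The product formula of Trotter \cite{trotter} and Kato \cite{kato} states that two nonnegative self-adjoint operators $A$ and $V$ with form sum $H$ satisfy
\begin{equation}\label{eq:trotter}
 (e^{-tA/N}e^{-tV/N})^N \rightarrow e^{-tH} \qquad \mbox{strongly as } N \rightarrow \infty.
\end{equation}
For $A=-\Delta$ and a potential $V$, this is the time slicing of the Feynman-Kac integral, and one would like to know how large $N$ has to be. The study of the error in operator norm begins with Rogava \cite{rogava} and Helffer \cite{helffer} and is surveyed in \cite{survey}. The error is $O(1/N)$ if the operator sum $A+V$ is self-adjoint \cite{it, ittz}, and there are further bounds for potentials of prescribed smoothness and growth \cite{helffer, itak, itak2, ye}.

Form sums are less well understood. Norm convergence can fail \cite{tamura}, and the rate of Ichinose, Neidhardt \& Zagrebnov \cite{inz} requires one of the two form domains to contain the other. This excludes the basic example of a hard wall, where $V=0$ in a domain $\Omega$ and $V=\infty$ outside. For smooth bounded $\Omega$, Ichinose \& Tamura \cite{it2} show that the kernels converge at the rate $N^{-\sigma}$ for every $\sigma<1/6$, and Gobet \cite{gobet} obtains $N^{-1/2}$ for expectations of suitable test functions. All these constants depend on the potential or the domain, and they carry no control in the dimension, which in a many-body problem is proportional to the number of particles.

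In real time, a hard wall leads to the Zeno product formula
\begin{equation}\label{eq:zeno}
 (1_\Omega e^{it\Delta/N})^N u \rightarrow e^{-itH}u, \qquad u \in L^2(\Omega),
\end{equation}
where $H$ is the Dirichlet Laplacian of $\Omega$. It describes a free particle that is confined by repeatedly measuring whether it lies in $\Omega$. The problem goes back to Friedman \cite{friedman} and Misra \& Sudarshan \cite{misra}. The limit was identified by Facchi, Pascazio, Scardicchio \& Schulman \cite{facchi}, and convergence was studied in an abstract setting by Exner \& Ichinose \cite{ei, ei2}, whose arguments give no rate. The quantitative Zeno theorems \cite{bds, mr} rest on boundedness assumptions relating the generator to the projection. These fail here, since $1_\Omega$ does not even preserve $H^1(\mathbb{R}^n)$.

This leaves two problems. Is there a rate in \eqref{eq:trotter} that allows walls and irregular potentials and is uniform in the dimension? And what is the rate in \eqref{eq:zeno}? We answer both under convexity, the second up to a logarithm.

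\subsection{A Trotter formula.} Let $-A$ be the generator on $L^2(\mathbb{R}^n)$ of a symmetric L\'evy process. Examples are $A=-\Delta$, its fractional powers, $\sqrt{1-\Delta}-1$ and the finite difference Laplacian. A function with values in $[0,\infty]$ is \emph{quasi-convex} if its sublevel sets are convex. The form sum $H$ of $A$ and $V$ acts in the closure of its form domain, and $e^{-tH}$ and $(\eta+H)^{-1}$ are extended by $0$ to the orthogonal complement. Throughout, $C$ and $c$ denote positive absolute constants.

\begin{theorem} Let $A$ be as above and let $V$ be a sum of $m$ quasi-convex functions $\mathbb{R}^n \rightarrow [0,\infty]$. Then, for all $t>0$ and $N \geq 1$,
$$ \big\| (e^{-tA/N}e^{-tV/N})^N - e^{-tH} \big\| \leq C \sqrt{\frac{m}{N}}.$$
The order $N^{-1/2}$ is attained by the Dirichlet Laplacian of an interval.
\end{theorem}

No smoothness or growth condition is imposed. The case $m=1$ contains every nonnegative convex potential on every convex domain. One instance is a system of any number of ordered particles on a line, with Coulomb repulsion and a convex trap.

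Some geometric hypothesis is needed. Let $A = -d^2/dx^2$, and let $V=\infty$ on $\varepsilon\mathbb{Z}+[0,\varepsilon^2]$ and $V=0$ elsewhere. As $\varepsilon \rightarrow 0$, we have $e^{-tV/N} \rightarrow 1$ strongly while $\|e^{-tH}\| \rightarrow 0$, so the error tends to $1$ for each fixed $N$.

\subsection{A Zeno formula.} We regard $L^2(\Omega)$ as a subspace of $L^2(\mathbb{R}^n)$.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be a convex domain, bounded or not, and let $H$ be its Dirichlet Laplacian. Then, for all $t>0$, $N \geq 3$ and $u \in D(H^{5/2})$,
$$ \big\| (1_\Omega e^{it\Delta/N})^N u - e^{-itH}u \big\| \leq C\, \frac{(\log N)^{3/2}}{N^{1/4}}\, \big\|(1+tH)^{5/2}u\big\|.$$
On a half-line, the factor in front of the last norm cannot be replaced by $o(N^{-1/4})$.
\end{theorem}

By density, \eqref{eq:zeno} then holds for every $u \in L^2(\Omega)$, locally uniformly in $t$. We know of no earlier proven rate in \eqref{eq:zeno}, even for an interval. The exponent is worse than in Theorem 1 because of a resonance: $e^{it\Delta/N}$ acts as the identity on the energies $2\pi kN/t$, and the measurements send waves of these energies into $\Omega$. We do not know whether the logarithm is needed.

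\subsection{A resolvent estimate.} The main ingredient of Theorem 1 is the following bound. Its counterpart for Theorem 2 is the flux estimate of Lemma 3.

\begin{theorem} Under the assumptions of Theorem 1, for all $\eta>0$,
$$ \big\| V^{3/4} (\eta+H)^{-1} \big\| \leq \left( \frac{m}{\eta} \right)^{1/4}.$$
\end{theorem}

Here $\infty \cdot 0=0$. For a general $V \geq 0$ the quadratic form only controls $V^{1/2}$. The additional quarter accounts for the rate in Theorem 1. Normalize the time step to be $1$, so that the relevant states are $u=(1+NH)^{-1}f$ with $\|f\|=1$. For $m=1$ and $V \leq 1$, Theorem 3 shows that $Vu$, and therefore also $Au$, has norm $O(N^{-3/4})$. The error of one step is quadratic in these two quantities, and $N$ steps then produce $N \cdot N^{-3/2}=N^{-1/2}$. Section 3.2 makes this precise.

\section{Some Lemmata}

The first two lemmas are classical and serve Theorems 1 and 3. The other two serve Theorem 2.

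\begin{lemma}[Arcsine law; see \cite{getoor}] Let $Y$ be a symmetric real-valued L\'evy process with $Y_0=0$, and let $\eta>0$ and $v \geq 0$. Then
$$ \eta\, \mathbb{E} \int_0^\infty \exp\left( -\eta t - v \int_0^t 1_{\{Y_s \geq 0\}}\,ds \right) dt \leq \sqrt{\frac{\eta}{\eta+v}}.$$
\end{lemma}

\begin{proof} We use the continuous-time form of Sparre Andersen's theorem \cite{getoor}: if a L\'evy process satisfies $\mathbb{P}(Y_t>0)=1/2$ for all $t>0$, then $Z=t^{-1}\int_0^t 1_{\{Y_s>0\}}ds$ has the density $1/(\pi\sqrt{z(1-z)})$ on $(0,1)$. For such a process, the left-hand side with $\{Y_s>0\}$ in place of $\{Y_s \geq 0\}$ equals $\mathbb{E}\,[\eta/(\eta+vZ)]=\sqrt{\eta/(\eta+v)}$. In general, apply this to $Y+\varepsilon B$, where $B$ is an independent Brownian motion. Since $\limsup_{\varepsilon \rightarrow 0} 1_{\{Y_s+\varepsilon B_s>0\}} \leq 1_{\{Y_s \geq 0\}}$, Fatou's lemma gives the claim.
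\end{proof}

We say that a Borel function $V:\mathbb{R}^n \rightarrow [0,\infty]$ has the \emph{half-space property} if every $x$ lies on the boundary of a closed half-space on which $V \geq V(x)/m$. The number $m$ is fixed throughout.

\begin{lemma}[Supporting half-spaces] A sum of $m$ quasi-convex functions with values in $[0,\infty]$ agrees almost everywhere with a function that has the half-space property. If $V$ has the property, so do $\min(V,M)$, for $M>0$, and $1-e^{-V}$.
\end{lemma}

\begin{proof} Replace each summand $V_j$ by $\inf\{q \in \mathbb{Q} : x \in \operatorname{int}\{V_j<q\}\}$. This changes $V_j$ only on the boundaries of countably many convex sets, which form a null set, and it makes every set $\{V_j<v\}$ open and convex. Given $x$, choose $j$ with $V_j(x) \geq V(x)/m$ and separate $x$ from $\{V_j<V_j(x)\}$ by a hyperplane through $x$. The last claim holds because $\Phi(v/m) \geq \Phi(v)/m$ for every concave nondecreasing $\Phi$ with $\Phi(0)=0$.
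\end{proof}

In the next two lemmas, $\Omega$ is a bounded smooth convex domain with outer normal $\nu$, $H$ is its Dirichlet Laplacian, and $\|\cdot\|_\partial$ is the norm of $L^2(\partial\Omega)$. The proof of Lemma 3 bounds a normal derivative by means of a supporting hyperplane and then integrates by parts. Lu \& Steinerberger \cite{lu} used these two steps for the torsion function to obtain a dimension-free Hermite-Hadamard inequality.

\begin{lemma}[Flux estimate] For all $u \in D(H)$ and $\eta>0$,
$$ \|\partial_\nu u\|_\partial \leq \eta^{-1/4} \|(\eta+H)u\|.$$
\end{lemma}

\begin{proof} Let $R=(\eta+H)^{-1}$ and $w=R1$. Fix $z \in \partial\Omega$ and let $\ell$ be the distance to the tangent hyperplane at $z$. The function $W=\eta^{-1}(1-e^{-\sqrt{\eta}\,\ell})$ is nonnegative and solves $(\eta-\Delta)W=1$ in $\Omega$. Hence $0 \leq w \leq W$, and so $|\partial_\nu w(z)| \leq \eta^{-1/2}$.

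By density we may assume $u=Rf$ with $f \in C_c^\infty(\Omega)$. Put $g=R|f|^2$. As $R$ has a positive kernel, the Cauchy-Schwarz inequality gives $|u|^2 \leq wg$. All three functions vanish on $\partial\Omega$, so $|\partial_\nu u|^2 \leq \eta^{-1/2}|\partial_\nu g|$ there. Finally,
\[ \int_{\partial\Omega} |\partial_\nu g|\,d\sigma = \int_\Omega -\Delta g\,dx = \int_\Omega (|f|^2-\eta g)\,dx \leq \|f\|^2. \qedhere \]
\end{proof}

For the last lemma, let $A=-\Delta$ on $\mathbb{R}^n$, let $U=e^{-iA}$, and set
$$ b(a)=\int_0^1 e^{-ia\tau}d\tau=\frac{1-e^{-ia}}{ia}, \qquad \mbox{so that} \qquad 1-U=iA\,b(A).$$
The quantity $\|(1-U)f\|$ gives no control of $f$ at the resonant energies $a = 2\pi, 4\pi, \dots$. The function $b$ vanishes at exactly these points.

\begin{lemma}[Trace estimate] For all $f \in L^2(\Omega)$ and $s \geq 1$,
$$ \big\| \overline{b}(A) f \big\|_\partial \leq C s^{3/2} \left( \|(1-U)f\| + e^{-s}\|f\| \right).$$
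\end{lemma}

\begin{proof} By convexity, the map $(z,r) \mapsto z+r\nu(z)$ is injective on $\partial\Omega \times (0,\infty)$ and has Jacobian at least $1$. For $L>0$, we apply the one-dimensional inequalities
$$ |h(0)|^2 \leq \int_0^\infty (|h|^2+|h'|^2)\,dr, \qquad |g(0)|^2 \leq C L^3 \int_0^{2L} |g''|^2 dr+ \frac{C}{L}\int_L^{2L}|g|^2 dr$$
on each outer normal ray and integrate over $\partial\Omega$. The Hilbert-Schmidt norm of $D^2g$ has the same $L^2(\mathbb{R}^n)$ norm as $\Delta g$. For $h \in H^1(\mathbb{R}^n)$ and $g \in H^2(\mathbb{R}^n)$ we thus obtain
\begin{equation}\label{eq:rays}
 \|h\|_\partial \leq \|(1+A)^{1/2}h\|, \qquad \|g\|_\partial \leq CL^{3/2}\|Ag\| + CL^{-1/2}\|1_{E_L}g\|,
\end{equation}
where $E_L=\{x : \operatorname{dist}(x,\Omega) \geq L\}$. We split $\overline{b}(A)f=g+h$ with $g=e^{-sA}f$, and we abbreviate $\mathcal{E}=\|(1-U)f\|+e^{-s}\|f\|$.

We have $a \leq \frac{\pi}{2}|1-e^{-ia}|$ for $0 \leq a \leq \pi$ and $ae^{-sa} \leq e^{-s}$ for $a \geq \pi$. Therefore $\|Ag\| \leq C\mathcal{E}$. The Davies-Gaffney inequality \cite{davies} states that
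$$\|1_E e^{s\Delta} 1_{E'}\| \leq e^{-\operatorname{dist}(E,E')^2/(4s)}$$
for Borel sets $E,E'$. With $L=2s$, it yields $\|1_{E_L}g\| \leq e^{-s}\|f\|$, and \eqref{eq:rays} gives $\|g\|_\partial \leq Cs^{3/2}\mathcal{E}$.

As for $h$, we have $|\overline{b}(a)-e^{-sa}| \leq 2sa \leq \pi s|1-e^{-ia}|$ for $a \leq \pi$, while for $a \geq \pi$
$$ (1+a)^{1/2}|\overline{b}(a)-e^{-sa}| \leq a|b(a)|+ae^{-sa} \leq |1-e^{-ia}|+e^{-s}.$$
Hence \eqref{eq:rays} gives $\|h\|_\partial \leq Cs\,\mathcal{E}$.
\end{proof}

\section{Proofs}

As $M \rightarrow \infty$, the resolvents and semigroups of $A+\min(V,M)$ converge strongly to those of $H$, by monotone convergence of forms \cite{simon}. Likewise $e^{-t\min(V,M)} \rightarrow e^{-tV}$ strongly. In view of Lemma 2, it is therefore enough to prove the inequalities of Theorems 1 and 3 for \emph{bounded} $V$ with the half-space property. We assume this in the next two subsections.

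\subsection{Proof of Theorem 3.} Let $X$ be the L\'evy process generated by $-A$, started at $0$. By the Feynman-Kac formula, $R=(\eta+H)^{-1}$ is given by
$$ Rf(x)=\mathbb{E}\int_0^\infty \exp\left(-\eta t-\int_0^t V(x+X_s)\,ds\right) f(x+X_t)\,dt.$$
This is a positive kernel, symmetric with respect to Lebesgue measure. It satisfies
\begin{equation}\label{eq:two}
 RV \leq 1 \qquad \mbox{and} \qquad V^{1/2}\,R1 \leq \sqrt{m/\eta}
\end{equation}
at every point. The first inequality holds because the time integral of $V(x+X_t)\exp(-\int_0^tV(x+X_s)ds)$ is at most $1$ along each path. For the second, choose a unit vector $\omega$ such that $V(x+y) \geq V(x)/m$ whenever $y \cdot \omega \geq 0$. Lemma 1, applied to $Y=X\cdot\omega$, gives $\eta R1(x) \leq \sqrt{\eta/(\eta+V(x)/m)}$.

Now $|Rf|^2 \leq R1 \cdot R|f|^2$ by the Cauchy-Schwarz inequality, and so
$$ \int V^{3/2}|Rf|^2 \leq \sqrt{\frac{m}{\eta}} \int V\, R|f|^2 = \sqrt{\frac{m}{\eta}} \int |f|^2\, RV \leq \sqrt{\frac{m}{\eta}}\,\|f\|^2. $$
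This proves Theorem 3. \qed

\subsection{Proof of Theorem 1.} Multiplying $A$ and $V$ by $t/N$ preserves the hypotheses, so we may assume $t=N$. Put $\eta=1/N$ and $\kappa=(m/\eta)^{1/4} \geq 1$, and let
$$ \widetilde{A}=1-e^{-A}, \qquad \widetilde{V}=1-e^{-V}, \qquad Q=e^{-V/2}, \qquad F=Qe^{-A}Q.$$
Then $0 \leq F \leq 1$ and $S:=1-F=\widetilde{V}+Q\widetilde{A}Q$. Following Chernoff \cite{chernoff} and Ichinose \& Tamura \cite{it}, we compare the resolvents of $H$ and $S$. We pass through
\begin{align*}
 R_0&=(\eta+A+V)^{-1}, & R_1&=(\eta+A+\widetilde{V})^{-1},\\
 R_2&=(\eta+\widetilde{A}+\widetilde{V})^{-1}, & R_3&=(\eta+S)^{-1}.
\end{align*}
The operator $-\widetilde{A}$ generates a symmetric L\'evy process, namely the compound Poisson process whose jumps have the law of $X_1$. The potential $\widetilde{V} \leq 1$ has the half-space property. Thus \eqref{eq:two} and the bound of Theorem 3 apply to $R_1$ and $R_2$ as well.

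\emph{Step 1.} For $a \geq 0$ we have
\begin{equation}\label{eq:elem}
 0 \leq a-(1-e^{-a}) \leq a(1-e^{-a}).
\end{equation}
Hence $R_1-R_0=R_0(V-\widetilde{V})R_1$ is a positive symmetric kernel. By \eqref{eq:two},
$$ (R_1-R_0)1 \leq R_0\big(V\,\widetilde{V}R_11\big) \leq \kappa^2 R_0V \leq \kappa^2.$$
The Schur test gives $\|R_1-R_0\| \leq \kappa^2$.

\emph{Step 2.} Let $\|f\|=1$, $v=R_1f$ and $u=R_2f$. Theorem 3 shows that $\widetilde{V}v$ and $\widetilde{V}u$ have norm at most $\kappa$. We have $Av=(f-\eta v)-\widetilde{V}v$, and $\|f-\eta v\| \leq 1$ by the spectral theorem. Thus $\|Av\| \leq 2\kappa$, and in the same way $\|\widetilde{A}u\| \leq 2\kappa$. By \eqref{eq:elem},
$$ |\langle (R_2-R_1)f,f\rangle| = |\langle (A-\widetilde{A})v,u\rangle| \leq \|Av\|\,\|\widetilde{A}u\| \leq 4\kappa^2.$$
Since $R_2-R_1$ is self-adjoint, $\|R_2-R_1\| \leq 4\kappa^2$.

\emph{Step 3.} Let $D=1-Q$. From $0 \leq D \leq \widetilde{V} \leq 1$ and $0 \leq \widetilde{A} \leq 1$ we get $\|Du\| \leq \kappa$ and
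\begin{equation}\label{eq:form}
 \|Dg\|^2+\|\widetilde{A}Qg\|^2 \leq \langle Sg,g\rangle \qquad \mbox{for all } g \in L^2(\mathbb{R}^n).
\end{equation}
The self-adjoint operator $E=\widetilde{A}+\widetilde{V}-S$ equals $D\widetilde{A}+Q\widetilde{A}D$. Therefore
$$ |\langle Eu,g\rangle| \leq 2\kappa\|Dg\|+\kappa\|\widetilde{A}Qg\| \leq \sqrt{5}\,\kappa\,\langle Sg,g\rangle^{1/2}.$$
For $g=u$, the first inequality and $\|\widetilde{A}Qu\| \leq \|\widetilde{A}u\|+\|Du\| \leq 3\kappa$ give $|\langle Eu,u\rangle| \leq 5\kappa^2$. For $g=R_3Eu$, we have $\langle Sg,g\rangle \leq \langle Eu,g\rangle$, so the second gives $\langle Eu,R_3Eu\rangle \leq 5\kappa^2$. The identity $R_3-R_2=R_2ER_2+R_2ER_3ER_2$ now yields $\|R_3-R_2\| \leq 10\kappa^2$.

\emph{Step 4.} Adding the three bounds and multiplying by $\eta$, we arrive at
$$ \big\|(1+NH)^{-1}-(1+NS)^{-1}\big\| \leq 15\sqrt{m/N}.$$
The function $G(x)=e^{1-1/x}$ on $(0,1]$ extends to an element of $C_c^\infty(\mathbb{R})$. Fourier inversion and $\|e^{i\tau T}-e^{i\tau T'}\| \leq |\tau|\,\|T-T'\|$ show that $\|G(T)-G(T')\| \leq C\|T-T'\|$ for bounded self-adjoint $T,T'$. Hence $\|e^{-NH}-e^{-NS}\| \leq C\sqrt{m/N}$. The spectral theorem gives
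$$\|e^{-NS}-F^{N-1}\| \leq C/N \qquad \mbox{and} \qquad \|S^{1/2}F^{N-1}\| \leq N^{-1/2}.$$
Finally, $(e^{-A}e^{-V})^N=e^{-A}QF^{N-1}Q$, so that
$$ F^{N-1}-(e^{-A}e^{-V})^N=(D+\widetilde{A}Q)F^{N-1}Q+F^{N-1}D.$$
By \eqref{eq:form}, this has norm at most $3N^{-1/2}$. The inequality of Theorem 1 follows, and Example 1 below shows that it is sharp. \qed

\subsection{Proof of Theorem 2.} Every convex domain is an increasing union of bounded smooth convex domains $\Omega_j$. Along such a sequence $1_{\Omega_j} \rightarrow 1_\Omega$ strongly, and the Dirichlet resolvents, extended by $0$, converge strongly. The same then holds for all continuous functions of the Dirichlet Laplacians that vanish at infinity. Writing $u=(1+tH)^{-5/2}f$, we see that the inequality passes to the limit. We may thus assume that $\Omega$ is bounded and smooth and, after a dilation, that $t=N$.

Let $A$, $U$ and $b$ be as in Lemma 4, and let $F$ now denote the contraction $1_\Omega U$ of $L^2(\Omega)$. Put $\eta=1/N$, $s=\log N$ and $|u|_p=\|(1+NH)^pu\|$. Define
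$$ Ju=(\eta+1-F)^{-1}(\eta+iH)u.$$

\emph{Step 1.} We claim that, for $u \in D(H^{3/2})$,
\begin{equation}\label{eq:corr}
 \|Ju-u\| \leq \varepsilon\,|u|_{3/2}, \qquad \mbox{where} \qquad \varepsilon=Cs^{3/2}\eta^{1/4}.
\end{equation}
The function $\rho=Ju-u \in L^2(\Omega)$ solves $(\eta+1-F)\rho=iHu-1_\Omega(1-U)u$. Let $\varphi=\overline{b}(A)\rho$, which lies in $H^2(\mathbb{R}^n)$. Then $\langle (1-U)u,\rho\rangle=i\langle u,A\varphi\rangle$, and Green's identity gives
\begin{equation}\label{eq:green}
 \langle (\eta+1-F)\rho,\rho\rangle = i\langle Hu,\rho-\varphi\rangle - i\int_{\partial\Omega} \partial_\nu u\;\overline{\varphi}\,d\sigma.
\end{equation}
Since $U$ is unitary, the real part of the left-hand side is
$$ Y^2:=\eta\|\rho\|^2+\tfrac12\|(1-U)\rho\|^2.$$
We estimate the two terms on the right. We have $|1-b(a)| \leq \min(a/2,2) \leq \sqrt{a}$. Moreover $Hu \in H^1_0(\Omega)$, so that $\|A^{1/2}Hu\|=\|H^{3/2}u\|$. Hence
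$$ |\langle Hu,\rho-\varphi\rangle| \leq \|H^{3/2}u\|\,\|\rho\| \leq \eta\,|u|_{3/2}\,Y.$$
Lemma 3 gives $\|\partial_\nu u\|_\partial \leq \eta^{3/4}|u|_1$. As $e^{-s} \leq \sqrt{\eta}$, Lemma 4 gives $\|\varphi\|_\partial \leq Cs^{3/2}Y$. Inserting these bounds into \eqref{eq:green}, we find $Y \leq Cs^{3/2}\eta^{3/4}|u|_{3/2}$. Since $\|\rho\| \leq \eta^{-1/2}Y$, this proves \eqref{eq:corr}.

\emph{Step 2.} Let $u \in D(H^{5/2})$ and $u_k=e^{-ikH}u$. By the definition of $J$, we have $(1-F)Ju_k=iHu_k-\eta(J-1)u_k$. Consequently,
$$ FJu_k-Ju_{k+1}=(J-1)(u_k-u_{k+1})+(u_k-u_{k+1}-iHu_k)+\eta(J-1)u_k.$$
The spectral theorem gives $|u_k-u_{k+1}|_{3/2} \leq \eta|u|_{5/2}$ and bounds the norm of the middle term by $\eta^2|u|_2$. By \eqref{eq:corr}, the right-hand side has norm at most $\eta(2\varepsilon+\eta)|u|_{5/2}$. We apply the contraction $F^{N-1-k}$ and sum over $0 \leq k<N$ to get
$$ \|F^NJu-Ju_N\| \leq (2\varepsilon+\eta)|u|_{5/2}.$$
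Two more applications of \eqref{eq:corr} give $\|F^Nu-u_N\| \leq (4\varepsilon+\eta)|u|_{5/2}$, which is the inequality of Theorem 2. The statement about the half-line is Example 2. \qed

\medskip

\textbf{Example 1.} Let $\Omega=(0,\pi)$ with hard walls, $A=-d^2/dx^2$, $t=1$ and $\delta=1/N$. Let $u=\sqrt{2/\pi}\,\sin x$ be the ground state and $F=1_\Omega e^{-\delta A}1_\Omega$. If $p_\delta$ is the free heat kernel, then the Dirichlet heat kernel of $\Omega$ is at most that of the half-line, $p_\delta(x-y)-p_\delta(x+y)$. Thus
$$ \langle Fu,u\rangle \geq e^{-\delta}+\int_0^{\sqrt{\delta}}\!\!\int_0^{\sqrt{\delta}} p_\delta(x+y)u(x)u(y)\,dx\,dy \geq e^{-\delta}+c\,\delta^{3/2}.$$
Since $F \geq 0$, Jensen's inequality gives
$$ \langle (e^{-\delta A}1_\Omega)^Nu,u\rangle=\langle F^Nu,u\rangle \geq \langle Fu,u\rangle^N \geq e^{-1}(1+cN^{-1/2}),$$
whereas $\langle e^{-H}u,u\rangle=e^{-1}$. The error in Theorem 1 is therefore at least $cN^{-1/2}$.

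\medskip

\textbf{Example 2.} Let $\Omega=(0,\infty)$, let $F=1_\Omega U$ on $L^2(\Omega)$, and write $\widehat{f}(\xi)=\int f(x)e^{-ix\xi}dx$. We use the Wiener-Hopf factorization in the form given by Spitzer \cite{spitzer} for random walks. For $\operatorname{Im}\xi \leq 0$, consider the Fresnel integral
$$ \gamma(\xi)=\frac{1}{\sqrt{4\pi i}}\int_0^\infty e^{ix^2/4-ix\xi}dx=e^{-i\xi^2}\left(\frac12+\frac{1}{\sqrt{4\pi i}}\int_0^{2\xi}e^{iy^2/4}dy\right).$$
By van der Corput's lemma, $\gamma$ is bounded in the closed lower half-plane, and $|\gamma(-\xi)| \leq C/\xi$ for $\xi>0$. The second formula shows that $\gamma$ is analytic, that $\gamma(0)=1/2$ and $\gamma'(0) \neq 0$, and that $\gamma(\xi)+\gamma(-\xi)=e^{-i\xi^2}$ for real $\xi$. For small $\eta>0$ and $z=1-\eta$, set
$$ \mu(\xi)=\exp\sum_{k \geq 1}\frac{z^k}{k}\gamma(\sqrt{k}\,\xi), \qquad \mbox{so that} \qquad \mu(\xi)\mu(-\xi)=\frac{1}{1-ze^{-i\xi^2}} \quad \mbox{on } \mathbb{R}.$$
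Let $T_\pm$ be the Fourier multipliers with symbols $\mu(\pm\xi)$. By the Paley-Wiener theorem, $T_\pm$ and its inverse preserve $L^2(\mathbb{R}_\pm)$. It follows that $(1-zF)^{-1}=T_+1_\Omega T_-$ on $L^2(\Omega)$. For $\lambda>0$, the operator $1_\Omega T_-$ multiplies $1_\Omega e^{-\lambda x}$ by $\mu(-i\lambda)$.

Let $\theta>0$ be a small absolute constant, fixed below, and define $f$ on $\Omega$ by
$$ f(x)=\eta^{1/4}\sum_{j=1}^4 c_je^{-\lambda_jx}, \qquad \lambda_j=j\theta\sqrt{\eta}, \qquad (c_1,c_2,c_3,c_4)=(-7,14,-9,2).$$
Then $f(0)=f''(0)=f^{(4)}(0)=0$, so $f \in D(H^{5/2})$. By scaling, $\|f'\| \leq C\sqrt{\eta}$ and $\|(1+kH)^{5/2}f\| \leq C(1+k\eta)^{5/2}$. The average $v=\eta\sum_{k \geq 0}z^kF^kf$ satisfies
$$ \widehat{v}(\xi)=\eta^{5/4}\mu(\xi)\sum_{j=1}^4\frac{c_j\,\mu(-i\lambda_j)}{\lambda_j+i\xi}.$$

We estimate this on the interval $I=\{\xi : |\xi-\sqrt{2\pi}| \leq \eta\}$ around the first resonance. There $|1-ze^{-i\xi^2}| \leq C\eta$ and $|\mu(-\xi)| \leq \exp(C\sum k^{-3/2})$, so $|\mu(\xi)| \geq c/\eta$. Next, $\gamma(-iy)=1/2-i\gamma'(0)y+O(y^2)$ for all $y \geq 0$. Hence, uniformly in small $\eta$,
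$$ \mu(-i\lambda_j)=\eta^{-1/2}\big(1+\beta j\theta+O(\theta^2)\big), \qquad \beta=-i\gamma'(0)\sqrt{\eta}\sum_{k \geq 1}\frac{z^k}{\sqrt{k}},$$
where $c \leq |\beta| \leq C$. Since $\sum c_j=0$ and $\sum jc_j=2$, the sum in the formula for $\widehat{v}$ equals
$$(i\xi)^{-1}\eta^{-1/2}\big(2\beta\theta+O(\theta^2)+O(\sqrt{\eta})\big).$$
We fix $\theta$ so small that the first term dominates the second. For small $\eta$ we then have $|\widehat{v}| \geq c\,\eta^{-1/4}$ on $I$, and so $\|\widehat{v}\|_{L^2(I)} \geq c\,\eta^{1/4}$.

On the other hand, $w=\eta\sum_{k \geq 0}z^ke^{-ikH}f$ lies in $H^1_0(\Omega)$ and $\|w'\| \leq \|f'\|$. Thus $\|\widehat{w}\|_{L^2(I)} \leq C\sqrt{\eta}$, and for small $\eta$
$$ \eta\sum_{k \geq 1}z^k\big\|F^kf-e^{-ikH}f\big\| \geq \|v-w\| \geq c\,\eta^{1/4}.$$
If Theorem 2 held with a factor $o(N^{-1/4})$, we could apply it with $t=N=k$ and bound the left-hand side by $\eta\sum z^k\,o(k^{-1/4})(1+k\eta)^{5/2}=o(\eta^{1/4})$. This is a contradiction.

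\begin{thebibliography}{99}

\bibitem{bds} S. Becker, N. Datta and R. Salzmann, Quantum Zeno effect in open quantum systems, Ann. Henri Poincar\'e 22 (2021), 3795--3840.

\bibitem{chernoff} P. R. Chernoff, Note on product formulas for operator semigroups, J. Funct. Anal. 2 (1968), 238--242.

\bibitem{davies} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, J. Anal. Math. 58 (1992), 99--119.

\bibitem{ei} P. Exner and T. Ichinose, A product formula related to quantum Zeno dynamics, Ann. Henri Poincar\'e 6 (2005), 195--215.

\bibitem{ei2} P. Exner and T. Ichinose, Note on a product formula related to quantum Zeno dynamics, Ann. Henri Poincar\'e 22 (2021), 1669--1697.

\bibitem{facchi} P. Facchi, S. Pascazio, A. Scardicchio and L. S. Schulman, Zeno dynamics yields ordinary constraints, Phys. Rev. A 65 (2001), 012108.

\bibitem{friedman} C. N. Friedman, Semigroup product formulas, compressions, and continual observations in quantum mechanics, Indiana Univ. Math. J. 21 (1972), 1001--1011.

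\bibitem{getoor} R. K. Getoor and M. J. Sharpe, On the arc-sine laws for L\'evy processes, J. Appl. Probab. 31 (1994), 76--89.

\bibitem{gobet} E. Gobet, Weak approximation of killed diffusion using Euler schemes, Stochastic Process. Appl. 87 (2000), 167--197.

\bibitem{helffer} B. Helffer, Around the transfer operator and the Trotter-Kato formula, Oper. Theory Adv. Appl. 78 (1995), 161--174.

\bibitem{inz} T. Ichinose, H. Neidhardt and V. A. Zagrebnov, Trotter-Kato product formula and fractional powers of self-adjoint generators, J. Funct. Anal. 207 (2004), 33--57.

\bibitem{itak} T. Ichinose and S. Takanobu, Estimate of the difference between the Kac operator and the Schr\"odinger semigroup, Comm. Math. Phys. 186 (1997), 167--197.

\bibitem{itak2} T. Ichinose and S. Takanobu, The norm estimate of the difference between the Kac operator and Schr\"odinger semigroup II: the general case including the relativistic case, Electron. J. Probab. 5 (2000), no. 5.

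\bibitem{it} T. Ichinose and Hideo Tamura, The norm convergence of the Trotter-Kato product formula with error bound, Comm. Math. Phys. 217 (2001), 489--502.

\bibitem{it2} T. Ichinose and Hideo Tamura, Exponential product approximation to the integral kernel of the Schr\"odinger semigroup and to the heat kernel of the Dirichlet Laplacian, J. Reine Angew. Math. 592 (2006), 157--188.

\bibitem{ittz} T. Ichinose, Hideo Tamura, Hiroshi Tamura and V. A. Zagrebnov, Note on the paper ``The norm convergence of the Trotter-Kato product formula with error bound'' by Ichinose and Tamura, Comm. Math. Phys. 221 (2001), 499--510.

\bibitem{kato} T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in: Topics in Functional Analysis, Academic Press, 1978, 185--195.

\bibitem{lu} J. Lu and S. Steinerberger, A dimension-free Hermite-Hadamard inequality via gradient estimates for the torsion function, Proc. Amer. Math. Soc. 148 (2020), 673--679.

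\bibitem{misra} B. Misra and E. C. G. Sudarshan, The Zeno's paradox in quantum theory, J. Math. Phys. 18 (1977), 756--763.

\bibitem{mr} T. M\"obus and C. Rouz\'e, Optimal convergence rate in the quantum Zeno effect for open quantum systems in infinite dimensions, Ann. Henri Poincar\'e 24 (2023), 1617--1659.

\bibitem{survey} H. Neidhardt, A. Stephan and V. A. Zagrebnov, Operator-norm convergence of the Trotter product formula on Hilbert and Banach spaces: a short survey, arXiv:2002.04483.

\bibitem{rogava} Dzh. L. Rogava, Error bounds for Trotter-type formulas for self-adjoint operators, Funct. Anal. Appl. 27 (1993), 217--219.

\bibitem{simon} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{spitzer} F. Spitzer, A combinatorial lemma and its application to probability theory, Trans. Amer. Math. Soc. 82 (1956), 323--339.

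\bibitem{tamura} Hiroshi Tamura, A remark on operator-norm convergence of Trotter-Kato product formula, Integral Equations Operator Theory 37 (2000), 350--356.

\bibitem{trotter} H. F. Trotter, On the product of semi-groups of operators, Proc. Amer. Math. Soc. 10 (1959), 545--551.

\bibitem{ye} X. Ye and Z. Zhou, Optimal convergence rate of Lie-Trotter approximation for quantum thermal averages, arXiv:2309.05188.

\end{thebibliography}

\end{document}
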